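\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathcal{H}^p}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of linear space properties of $H^p$ spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondarenko, Brevig, Saksman, and Seip proved that, for $0<p<\infty$, a power series in infinitely many variables lies in the $L^p$ closure of the polynomials if and only if its Abschnitte are bounded in $H^p$. We give one short proof for all $p$. It rests on the sub-mean value inequality and on the fact that a complex number is determined by its distances to three non-collinear points. We also give short proofs of their theorems on fractional primitives of the zeta function and on the partial sum operator for $0<p<1$.
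\end{abstract}
\maketitle

\section{Introduction}

The Hardy spaces $\Hp$ of Dirichlet series were introduced by Hedenmalm, Lindqvist, and Seip \cite{HLS} for $p=2$ and by Bayart \cite{Bayart} for other exponents. They are usually studied through the Bohr lift
\[ f(s)=\sum_{n=1}^\infty a_n n^{-s}\quad\longleftrightarrow\quad \B f(z)=\sum_{n=1}^\infty a_n z^{\kappa(n)},\qquad n=\prod_j p_j^{\kappa_j(n)}, \]
which assigns a variable $z_j$ to the $j$th prime $p_j$. On the power series side there are two candidates for the space $H^p(\D^\infty)$. One may complete the polynomials, or one may require the restrictions to the first $m$ variables to be bounded in $H^p(\D^m)$. Bondarenko, Brevig, Saksman, and Seip \cite[Thm.~2.1]{BBSS} showed that the two agree for every $0<p<\infty$. We take this as the main theorem of \cite{BBSS}, and we prove it in Section~\ref{se:def}.

The proof in \cite{BBSS} has three cases. For $p>1$ it is martingale convergence. For $p=1$ it quotes Aleman, Olsen, and Saksman \cite{AOS}, who use the F.~and M.~Riesz theorem on $\T^\infty$. For $p<1$ it depends on a one-variable estimate for $\|g-g(0)\|_p$, obtained from inner--outer factorization, the weak-type bound for conjugate functions, and a splitting of the circle into three sets. Brevig \cite{Brevig} later gave a simpler proof for $p=1$, in which the corresponding estimate comes from factoring out a finite Blaschke product.

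We need no estimate of this kind and no factorization. Expanding a square shows that the \emph{moduli} of the Abschnitte converge. The hypothesis is unaffected when a constant is added to the series, so the distances from the Abschnitte to $-1$ and $-i$ converge as well, and the three distances determine a point of the plane. Unlike the estimates of \cite{BBSS,Brevig}, this argument gives no rate of convergence.

Both ingredients have precedents in martingale theory. Small powers of the modulus are a standard source of submartingales in the study of analytic martingales \cite{DGT,Edgar,Garling,GM}. Deducing convergence from the convergence of distances to fixed points is the idea behind the Kadec--Klee arguments for vector-valued processes; see \cite{DGL}. We have not seen these ideas combined to prove the present theorem.

The remaining sections concern the other three topics of \cite{BBSS}, and none of them is needed for Section~\ref{se:def}. In Section~\ref{se:zeta} we prove the theorem on fractional primitives of $\zeta$ without Hardy--Littlewood inequalities. In Sections~\ref{se:coeff} and~\ref{se:partial} we obtain the upper bounds for coefficients and partial sums from a single horizontal translation. No result of \cite{BBSS} is used in any proof. We do not revisit its one-variable theorems, its Bergman space embedding, or its estimate for partial sums at $p=1$.

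\subsection*{Notation}
We write $\mu$ for Haar probability measure on any torus and $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\mu)$. The symbols $\lesssim$ and $\simeq$ denote inequalities up to constants that depend only on the fixed parameters. Polynomials are analytic and involve finitely many variables. Finally, $L(N):=\log N/\log\log N$.

\section{The two definitions of $H^p(\D^\infty)$ and $\Hp$}\label{se:def}

\subsection{Definition of $H^p(\D^\infty)$}
Fix $0<p<\infty$. The space $H^p(\D^m)$ consists of the analytic functions $g$ on $\D^m$ with $\sup_{r<1}\|g(r\,\cdot)\|_p<\infty$. As in \cite{BBSS}, we take its classical description for granted \cite[Ch.~3]{Rudin}: radial limits identify $H^p(\D^m)$ isometrically with the closure of the polynomials in $L^p(\T^m)$, and the Taylor coefficients are continuous functionals on it. The space $H^p(\D^\infty)$ is the closure of all polynomials in $L^p(\T^\infty)$.

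The $m$th Abschnitt $A_mf$ of a formal power series $f$ is obtained by setting $z_j=0$ for all $j>m$. If $P$ is a polynomial and $q>0$, then $|P|^q$ is subharmonic in each variable. The sub-mean value inequality in $z_{m+1},z_{m+2},\ldots$ therefore gives
\begin{equation}\label{eq:contr}
\int_{\T^\infty}|A_mP|^q\,d\mu\le\int_{\T^\infty}|P|^q\,d\mu .
\end{equation}
Thus $A_m$ extends to a contraction from $H^p(\D^\infty)$ to $H^p(\D^m)$, and $A_mA_n=A_m$ for $n\ge m$. For $F$ in $H^p(\D^\infty)$, the Taylor series of the functions $A_mF$ are consequently the Abschnitte of a single formal series, which we call the Taylor series of $F$. For any polynomial $P$ and all large $m$, we have $F-A_mF=(F-P)-A_m(F-P)$. By density,
\begin{equation}\label{eq:approx}
\lim_{m\to\infty}\|F-A_mF\|_p=0 .
\end{equation}
In particular, $F$ may be identified with its Taylor series.

\begin{theorem}[{\cite[Thm.~2.1]{BBSS}}]\label{th:main}
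Let $0<p<\infty$. A formal power series $f$ belongs to $H^p(\D^\infty)$ if and only if
\begin{equation}\label{eq:bdd}
\sup_{m\ge1}\|A_mf\|_{H^p(\D^m)}<\infty .
\end{equation}
In this case, $\|f-A_mf\|_p\to0$ as $m\to\infty$.
\end{theorem}

The necessity of \eqref{eq:bdd} and the last assertion are contained in \eqref{eq:contr} and \eqref{eq:approx}. It remains to prove sufficiency.

\subsection{Proof of Theorem~\ref{th:main}}
We first treat the moduli.

\begin{lemma}\label{le:mod}
If $F$ is in $H^p(\D^\infty)$ and $m\ge1$, then
\[ \big\||F|^{p/2}-|A_mF|^{p/2}\big\|_2^2\le\|F\|_p^p-\|A_mF\|_p^p . \]
\end{lemma}

\begin{proof}
If $F$ is a polynomial, then $A_m(F\cdot A_mF)=(A_mF)^2$, so \eqref{eq:contr} with $q=p/2$ gives
\[ \|A_mF\|_p^p\le\int_{\T^\infty}|F|^{p/2}|A_mF|^{p/2}\,d\mu . \]
The lemma follows on expanding the square. For general $F$, choose polynomials $P_k$ such that $P_k\to F$ and $A_mP_k\to A_mF$ both in $L^p$ and almost everywhere, and use Fatou's lemma.
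\end{proof}

\begin{proof}[Proof of sufficiency]
Assume \eqref{eq:bdd}, and regard $F_m:=A_mf$ as an element of $H^p(\D^\infty)$. For $c\in\{0,1,i\}$, put $u_{m,c}:=|F_m+c|^{p/2}$. When $n\ge m$ we have $A_m(F_n+c)=F_m+c$, so Lemma~\ref{le:mod} gives
\[ \|u_{n,c}-u_{m,c}\|_2^2\le\|F_n+c\|_p^p-\|F_m+c\|_p^p . \]
The numbers $\|F_m+c\|_p^p$ are thus nondecreasing in $m$, and they are bounded by \eqref{eq:bdd}. Hence $(u_{m,c})_{m\ge1}$ is a Cauchy sequence in $L^2$.

Choose $m_1<m_2<\cdots$ with $\|u_{m_{k+1},c}-u_{m_k,c}\|_2\le2^{-k}$ for all three values of $c$. Then each sequence $(u_{m_k,c})_{k\ge1}$ converges almost everywhere to a finite limit and is dominated by a function in $L^2$. Since
\[ 2w=\big(|w+1|^2-|w|^2-1\big)+i\big(|w+i|^2-|w|^2-1\big) \]
for every complex number $w$, the sequence $F_{m_k}$ itself converges almost everywhere, say to $F$. The functions $|F_{m_k}|^p=u_{m_k,0}^2$ have an integrable majorant, so $F_{m_k}\to F$ in $L^p$ by dominated convergence. Therefore $F$ is in $H^p(\D^\infty)$, and $A_mF=\lim_k A_mF_{m_k}=F_m$ for every $m$. This means that $f$ is the Taylor series of $F$.
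\end{proof}

\subsection{Definition of $\Hp$}
The space $\Hp$ is the completion of the Dirichlet polynomials with respect to
\[ \|f\|_p^p:=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|f(it)|^p\,dt=\int_{\T^\infty}|\B f|^p\,d\mu ; \]
see \cite{Bayart} for the second equality. By Theorem~\ref{th:main}, a Dirichlet series $f$ is in $\Hp$ precisely when $\sup_m\|A_m\B f\|_p<\infty$.

Below we use the classical bound $|g(z)|^p\le(1-|z|^2)^{-1}\|g\|_p^p$ for $g$ in $H^p(\D)$. Applied in each variable, as in Cole and Gamelin \cite{CG}, it shows that every Dirichlet polynomial satisfies
\begin{equation}\label{eq:point}
|f(\sigma+it)|\le\zeta(2\sigma)^{1/p}\|f\|_p,\qquad\sigma>1/2 .
\end{equation}

\section{Fractional primitives of the zeta function}\label{se:zeta}

For $\beta>0$, let
\[ \varphi_\beta(s):=1+\sum_{n=2}^\infty\frac{n^{-s}}{\sqrt n(\log n)^\beta},\qquad \langle f,\varphi_\beta\rangle:=a_1+\sum_{n\ge2}\frac{a_n}{\sqrt n(\log n)^\beta}, \]
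where $f(s)=\sum a_nn^{-s}$ is a Dirichlet polynomial. We say that $\varphi_\beta$ is in $(\Hp)^*$ if $|\langle f,\varphi_\beta\rangle|\lesssim\|f\|_p$ for all such $f$.

\begin{theorem}[{\cite[Thm.~3.1]{BBSS}}]\label{th:zeta}
Let $\beta>0$.
\begin{enumerate}
\item[(a)] For $2\le p<\infty$, the series $\varphi_\beta$ is in $\Hp$ if and only if $\beta>p/4$.
\item[(b)] For $0<p\le2$, it is in $(\Hp)^*$ when $\beta>1/p$, and it is not when $\beta<1/p$.
\end{enumerate}
\end{theorem}

The case $\beta=1$ goes back to Bayart and Brevig \cite{BB}, and Perfekt \cite{Perfekt} has recently proved boundedness at the endpoint $p=\beta=1$. The proof in \cite{BBSS} relies on Hardy--Littlewood inequalities and on mean values of divisor-type functions. We use instead the formula
\begin{equation}\label{eq:gamma}
\frac1{(\log n)^\beta}=\frac1{\Gamma(\beta)}\int_0^\infty n^{-\sigma}\sigma^{\beta-1}\,d\sigma ,
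\end{equation}
which \cite{BBSS} records in its discussion of the endpoint, together with the test functions
\[ G_y(z):=\prod_{p_j\le y}\Big(1+\frac{az_j+b\overline{z_j}}{\sqrt{p_j}}\Big),\qquad a>0,\quad b\in\mathbb{R},\quad y\ge2 . \]
Factors of this form appear in \cite{BPSSV}. The coefficient of $z^{\kappa(n)}$ in $G_y$ is $w_n\sqrt n$, where $w_n:=\prod_{p_j\mid n}(a/p_j)$ if $n$ divides $\prod_{p_j\le y}p_j$ and $w_n:=0$ otherwise. The pairing of $G_y$ with $\B\varphi_\beta$ is therefore
\[ \Lambda_y:=1+\sum_{n\ge2}\frac{w_n}{(\log n)^{\beta}} . \]

\begin{lemma}\label{le:test}
Fix $a$, $b$, $\beta$, and $q>0$, and set $\gamma:=\big((q-1)(a+b)^2+(a-b)^2\big)/4$. Then
\[ \|G_y\|_q\simeq(\log y)^\gamma\qquad\text{and}\qquad\Lambda_y\gtrsim(\log y)^{a-\beta}. \]
\end{lemma}

\begin{proof}
For small real $\xi$ and $\eta$, we have
\[ |1+\xi+i\eta|^q=1+q\xi+\tfrac q2\big((q-1)\xi^2+\eta^2\big)+O(|\xi|^3+|\eta|^3). \]
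Integration over $\T$ shows that the $j$th factor of $G_y$ has $L^q$ norm $1+\gamma/p_j+O(p_j^{-3/2})$. The first claim follows from Mertens's estimate $\sum_{p_j\le y}1/p_j=\log\log y+O(1)$.

The weights $w_n$ have total mass $W=\prod_{p_j\le y}(1+a/p_j)\simeq(\log y)^a$, and
\[ \frac1W\sum_n w_n\log n=\sum_{p_j\le y}\frac{a\log p_j}{p_j+a}\lesssim\log y . \]
By Jensen's inequality, $\Lambda_y\ge\sum_nw_n(1+\log n)^{-\beta}\gtrsim W(\log y)^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zeta} (a)]
Put $E_{m,\sigma}(z):=\prod_{j\le m}(1-p_j^{-1/2-\sigma}z_j)^{-1}$. By \eqref{eq:gamma},
\[ A_m\B\varphi_\beta=1+\frac1{\Gamma(\beta)}\int_0^\infty(E_{m,\sigma}-1)\,\sigma^{\beta-1}\,d\sigma . \]
Parseval's identity for $(1-xz)^{-p/2}$ gives $\|(1-xz)^{-1}\|_p=1+px^2/4+O(x^4)$ for $0\le x\le2^{-1/2}$. Hence, uniformly in $m$, we have $\|E_{m,\sigma}\|_p\lesssim\zeta(1+2\sigma)^{p/4}\lesssim\sigma^{-p/4}$ for $\sigma\le2$. For $\sigma\ge2$, we have $|E_{m,\sigma}-1|\le\sum_{n\ge2}n^{-1/2-\sigma}\lesssim2^{-\sigma}$. If $\beta>p/4$, then Minkowski's inequality and Theorem~\ref{th:main} show that $\varphi_\beta$ is in $\Hp$.

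Suppose that $\beta\le p/4$ and that $\varphi_\beta$ is in $\Hp$. Take $q=p/(p-1)$, $a=p/2$, and $b=p/2-1$, so that $\gamma=p/4$. For a polynomial $Q$, the integral $\int Q\overline{G_y}\,d\mu$ is constant for large $y$. By Lemma~\ref{le:test} and H\"older's inequality,
\[ (\log y)^{p/4}\lesssim\Lambda_y=\int_{\T^\infty}\B\varphi_\beta\,\overline{G_y}\,d\mu\lesssim O_Q(1)+\|\B\varphi_\beta-Q\|_p(\log y)^{p/4}. \]
Letting $y\to\infty$, we get $\|\B\varphi_\beta-Q\|_p\gtrsim1$ uniformly in $Q$. This contradicts the density of the polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zeta} (b)]
Let $f$ be a Dirichlet polynomial with $\|f\|_p=1$. By \eqref{eq:gamma},
\[ \langle f,\varphi_\beta\rangle=a_1+\frac1{\Gamma(\beta)}\int_0^\infty\big(f(1/2+\sigma)-a_1\big)\sigma^{\beta-1}\,d\sigma . \]
From \eqref{eq:point} we get $|a_n|/n\le\sup_t|f(1+it)|\lesssim1$. Hence $f(1/2+\sigma)-a_1$ is $O(2^{-\sigma})$ for $\sigma\ge2$, and by \eqref{eq:point} again it is $O(\sigma^{-1/p})$ for $\sigma\le2$. This proves boundedness when $\beta>1/p$.

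Now take $q=p$, $a=2/p$, and $b=0$, so that $\gamma=1/p$. Then $G_y=\B g_y$ for a Dirichlet polynomial $g_y$. Lemma~\ref{le:test} gives $\langle g_y,\varphi_\beta\rangle/\|g_y\|_p\gtrsim(\log y)^{1/p-\beta}$, which is unbounded when $\beta<1/p$.
\end{proof}

\section{Growth of the coefficients}\label{se:coeff}

From now on $0<p<1$. Let $\mathcal{C}(n,p)$ be the norm of the functional $f\mapsto a_n$ on $\Hp$, and put
\[ \lambda(p):=\frac12\log\frac2p+\Big(\frac1p-\frac12\Big)\log\Big(1-\frac p2\Big). \]
We have $\lambda(1)=0$ and $\lambda'(p)=-(p+\log(1-p/2))/p^2<0$, so $\lambda(p)>0$. Moreover,
\begin{equation}\label{eq:lambda}
\lambda(p)=\begin{cases}\frac12|\log p|+O(1),&p\to0,\\ (1-\log2)(1-p)+O((1-p)^2),&p\to1.\end{cases}
\end{equation}

\begin{theorem}\label{th:coeff}
For $0<p<1$,
\[ \lambda(p)\le\limsup_{n\to\infty}\frac{\log\mathcal{C}(n,p)}{L(n)}\le\frac12|\log p| . \]
\end{theorem}

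This gives \cite[Thm.~4.4]{BBSS}, with one exception. As $p\to0$, the limit superior is stated there to be $\frac12|\log p|(1+O(p))$. We obtain only $\frac12|\log p|+O(1)$, which is also what the bounds proved there yield.

The upper bound comes from the next lemma. Its input is Weissler's inequality \cite[Cor.~2.1]{Weissler}, in the form $\|g(r\,\cdot)\|_1\le\|g\|_p$ for $g$ in $H^p(\D)$ and $0\le r\le\sqrt p$. The use of Minkowski's inequality follows \cite{Bayart}, and the separation of small and large primes is as in \cite{BBSS,DP}.

\begin{lemma}\label{le:shift}
For large $N$, set $y:=\log N/(\log\log N)^2$ and $\sigma:=|\log p|/(2\log y)$. Then, uniformly for Dirichlet polynomials $f$,
\[ N^\sigma\|f(\cdot+\sigma)\|_1\le\exp\Big(\big(\tfrac12|\log p|+o(1)\big)L(N)\Big)\|f\|_p . \]
\end{lemma}

\begin{proof}
Let $r_j:=p_j^{-\sigma}$. In one variable we have $\|g(r_j\,\cdot)\|_1\le B_j\|g\|_p$. Here we may take $B_j=1$ if $p_j\ge y$, by Weissler's inequality, and $B_j=(1-4^{-\sigma})^{-1/p}$ otherwise, by the pointwise bound.

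These estimates multiply. Indeed, write $F=\B f$, $z'=(z_2,z_3,\ldots)$, and $r'z'=(r_2z_2,r_3z_3,\ldots)$. Minkowski's inequality with exponent $1/p$ gives
\begin{align*}
\|f(\cdot+\sigma)\|_1&\le B_1\int\Big(\int|F(z_1,r'z')|^p\,d\mu(z_1)\Big)^{1/p}d\mu(z')\\
&\le B_1\Big(\int\Big(\int|F(z_1,r'z')|\,d\mu(z')\Big)^pd\mu(z_1)\Big)^{1/p}.
\end{align*}
By induction on the number of variables, $\|f(\cdot+\sigma)\|_1\le(1-4^{-\sigma})^{-y/p}\|f\|_p$. The logarithm of this constant is $O(y\log(1/\sigma))=o(L(N))$, while $\sigma\log N\sim\frac12|\log p|L(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coeff}]
Since $|a_N|\le N^\sigma\|f(\cdot+\sigma)\|_1$, the upper bound follows from Lemma~\ref{le:shift}. For the lower bound we use the example from \cite{BBSS},
\[ g(z):=\big(\sqrt{1-p/2}+\sqrt{p/2}\,z\big)^{2/p}, \]
for which $\|g\|_p=1$ and $g'(0)=e^{\lambda(p)}$. With $M_k:=p_1\cdots p_k$, the product $g(z_1)\cdots g(z_k)$ shows that
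\begin{equation}\label{eq:primorial}
\log\mathcal{C}(M_k,p)\ge k\lambda(p).
\end{equation}
By the prime number theorem, $\log M_k\sim k\log k$, and so $k\sim L(M_k)$.
\end{proof}

\section{The norm of the partial sum operator}\label{se:partial}

Let $S_Nf(s):=\sum_{n\le N}a_nn^{-s}$, and let $\|S_N\|$ denote the norm of $S_N$ on $\Hp$.

\begin{theorem}\label{th:partial}
For $0<p<1$,
\[ \frac{\lambda(p)}2\le\liminf_{N\to\infty}\frac{\log\|S_N\|}{L(N)}\le\limsup_{N\to\infty}\frac{\log\|S_N\|}{L(N)}\le\frac12|\log p| . \]
\end{theorem}

In view of \eqref{eq:lambda}, this contains all of \cite[Thm.~5.3]{BBSS}, and the absolute constant $c$ appearing there may be taken to be $1/2$. The upper bound in \cite{BBSS} has separate proofs for $p\to0$ and $p\to1$. The second of these uses Helson's theorem on conjugate functions, the radial maximal function, and repeated applications of Bernstein's inequality in $L^p$. We replace both by Lemma~\ref{le:shift} and Perron's formula, the latter used in the spirit of \cite{BCQ,BQS}. The lower bound is a condensed form of the argument in \cite{BBSS}.

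\begin{proof}[Proof of the upper bound]
Take $\sigma$ from Lemma~\ref{le:shift}, write $w=\sigma+it$, and put
\[ K(t):=\frac{(N+1)^w-N^w}{2\pi w^2\log(1+1/N)} . \]
For $x>0$ we have $\frac1{2\pi}\int_{\mathbb{R}}x^ww^{-2}\,dt=\max(\log x,0)$. Hence $\int_{\mathbb{R}}n^{-w}K(t)\,dt$ equals $1$ for $n\le N$ and $0$ for $n\ge N+1$. For a Dirichlet polynomial $f$, this means that
\[ S_Nf(s)=\int_{\mathbb{R}}f(s+\sigma+it)K(t)\,dt . \]
Since $|K(t)|\lesssim N^\sigma\min(|w|^{-1},N|w|^{-2})$, the integral of $|K|$ is $O(N^\sigma(\sigma^{-1}+\log N))$, which is $O(N^\sigma\log N)$. Vertical translations are isometries of $\mathcal{H}^1$, so
\[ \|S_Nf\|_p\le\|S_Nf\|_1\lesssim(\log N)\,N^\sigma\|f(\cdot+\sigma)\|_1 . \]
Lemma~\ref{le:shift} and density complete the proof.
\end{proof}

\begin{proof}[Proof of the lower bound]
Suppose that $M\ge2$ and $M(M+1)\le N$. The interval $(N/(M+1),N/M]$ then contains an integer $x$, and $S_N(x^{-s}f)=x^{-s}S_Mf$. Multiplication by $x^{-s}$ is an isometry, so $\|S_M\|\le\|S_N\|$, and likewise $\|S_{M-1}\|\le\|S_N\|$. Since $a_MM^{-s}=S_Mf-S_{M-1}f$, it follows that
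\[ \mathcal{C}(M,p)^p\le2\|S_N\|^p . \]
Let $M$ be the largest $M_k$ with $M_k(M_k+1)\le N$. Then $\log M_k\sim\frac12\log N$, so $k\sim L(N)/2$, and \eqref{eq:primorial} gives the result.
\end{proof}

\end{document}
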